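\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathcal P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Defocusing Hirota equation with fully asymmetric boundary conditions: inverse scattering without a rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the inverse scattering transform for the defocusing Hirota equation with fully asymmetric non-zero boundary conditions (NZBCs) when the backgrounds are approached arbitrarily slowly. The potential may be any sum of an integrable function and a function of bounded variation whose two limits have different moduli. No moment condition is imposed, and there may be infinitely many eigenvalues. In the direct problem we define a reflection coefficient and a spectral measure, and we estimate the Jost solution near the branch points, where it need not have a limit. In the inverse problem we prove that these data determine the potential through a uniquely solvable Riemann--Hilbert problem with bounded jump. If the first six derivatives of the initial value are integrable, this problem gives the solution for all $x$ and $t$. Finally, we show that the usual scattering data already fail to determine potentials with $O(x^{-2})$ tails, and that our uniqueness theorem extends neither to general $O(|x|^{-1})$ tails nor to equal moduli.
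\end{abstract}

\begin{keyword}
Fully asymmetric non-zero boundary conditions, Inverse scattering transform, Long-range potentials, Riemann--Hilbert problem, Hirota equation
\end{keyword}

\end{frontmatter}

\section{Introduction}

The inverse scattering transform (IST) replaces an integrable evolution by a linear evolution of spectral data, and its scope is set by the class of potentials that can be recovered from those data. For the nonlinear Schr\"odinger (NLS) equation it is due to Zakharov and Shabat, who treated decaying data in \cite{ZS72} and the defocusing equation with non-zero boundary conditions (NZBCs) in \cite{ZS73}; see also \cite{FT,DPMV}. Backgrounds of different amplitudes were considered by Boiti and Pempinelli \cite{BP}. Biondini, Fagerstrom and Prinari \cite{BFP} later formulated this case as a Riemann--Hilbert problem (RHP) on one sheet. When one background vanishes, Fromm, Lenells and Quirchmayr \cite{FLQ} obtained global solutions from an RHP for data with two finite moments. For the Schr\"odinger operator with a steplike potential, inverse scattering is available under one finite moment \cite{EGLT}. The moments have a real function, since Schr\"odinger potentials with $x^{-2}$ tails can share their scattering data \cite{ADM,AN}. For the Korteweg--de Vries (KdV) equation, the IST has been extended past the first moment to weak Wigner--von Neumann tails \cite{GR22} and to square-integrable data \cite{KdVL2}. We know of no such extension for the NLS or Hirota equation with asymmetric NZBCs.

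Here we study the defocusing Hirota equation \cite{Hirota}
\begin{equation}\label{hirota}
\left\{
\begin{aligned}
&ip_t+\alpha(p_{xx}-2|p|^2p)+i\beta(p_{xxx}-6|p|^2p_x)=0,\qquad \alpha,\beta\in\R,\\
&\lim_{x\to\pm\infty}p(x,t)=p_\pm\e^{-2i\alpha\mu_\pm^2t},\qquad \mu_\pm=|p_\pm|,\quad \mu_+\ne\mu_-.
\end{aligned}
\right.
\end{equation}
It contains the NLS equation ($\beta=0$) and the complex modified KdV equation ($\alpha=0$). Ye, Han and Zhang \cite{YHZ} formulated the IST for \eqref{hirota}. Their treatment of the branch points requires $(1+|x|)(p-p_\pm)\in L^1(\R_\pm)$, they assume that there are finitely many eigenvalues, and they do not address unique solvability of the RHP. Liu, Zhang and Wang \cite{LZW} have since studied long-time asymptotics through an RHP for real data with eight moments. In another direction, Kotani, Wang, Xu and Zhang \cite{KWXZ} constructed global flows of the NLS hierarchy on smooth bounded functions from Weyl functions and Toeplitz operators. Their work concerns existence of the flows, and not whether scattering data determine the potential.

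After reflecting $x$ if necessary, we have $\mu:=\mu_->\mu_+\ge0$. Let $\PP$ be the class of potentials
\begin{equation}\label{class}
p=q_0+\ell_0,\qquad q_0'\in L^1(\R),\quad \ell_0\in L^1(\R),\qquad p_\pm:=q_0(\pm\infty),\quad |p_-|>|p_+|.
\end{equation}
It contains all integrable perturbations of a step and, by mollification, all functions of bounded variation with such limits. For instance, $p-p_\pm$ may behave like $1/\log|x|$. We prove the following results.
\begin{itemize}
\item[(i)] Every $p\in\PP$ is recovered from a reflection coefficient $r$ and a positive measure $\rho$ through a uniquely solvable RHP (Theorem \ref{main1}). If $p-p_-\notin L^1(\R_-)$, the boundary condition at $-\infty$ includes a fixed amplitude profile $\nu$, which normalizes the Jost solution.
\item[(ii)] If $\partial_x^jp(\cdot,0)\in L^1(\R)$ for $1\le j\le6$, the solution of \eqref{hirota} stays in $\PP$, its data evolve linearly, and the RHP represents it on all of $\R^2$ (Theorem \ref{main2}).
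\item[(iii)] The data used in \cite{YHZ} do not determine $p$ if the weight $1+|x|$ is replaced by any smaller power. Moreover, (i) fails for general $O(|x|^{-1})$ tails, and it fails when $\mu_+=\mu_-$ (Theorem \ref{sharp}).
\end{itemize}
We do not characterize the range of the scattering map.

Several tools come from earlier work. The single-sheet conventions are those of \cite{BFP,YHZ}. Jost solutions with WKB phases go back to Levinson \cite{Lev}; see also \cite{Yaf}. A measure replaces the bound states in the KdV theory of Grudsky and Rybkin \cite{GR15}, and singular spectrum is enclosed in a circle by Zhou \cite{Zhou} and by Bilman and Miller \cite{BM}. The examples adapt the ambiguity of \cite{ADM,AN} by double commutation \cite{Teschl}. The step that removes the decay assumptions is the estimate of Lemma \ref{growth}. Combined with $\mu_+<\mu_-$, it allows the singularity of the Jost solution at $\pm\mu_-$ to be computed from the data and divided out (Lemma \ref{Dlemma}).

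Section 2 treats the direct problem and Section 3 the time evolution. In Section 4 we solve the inverse problem and then show that the hypotheses cannot be dropped.

\section{Direct problem}

We use the Lax pair of \cite{YHZ},
\begin{equation}\label{lax}
\Psi_x=U\Psi,\qquad \Psi_t=V\Psi,\qquad U=iz\sigma_3+P,\qquad P=\begin{pmatrix}0&p\\p^*&0\end{pmatrix},
\end{equation}
where
\[
V=(\alpha-2\beta z)\bigl(-2zU+i\sigma_3(P_x-P^2)\bigr)+\beta\bigl([P_x,P]+2P^3-P_{xx}\bigr).
\]
Here $\sigma_1,\sigma_3$ are Pauli matrices, $*$ is complex conjugation and $\dagger$ is the conjugate transpose. In this section $p\in\PP$ is fixed, and a ``solution'' is a solution of $\Psi_x=U\Psi$. Subscripts $1,2$ denote components of vectors. For $m\ge0$, the root $\sqrt{z^2-m^2}$ has non-negative imaginary part, is cut along $\{s\in\R:|s|\ge m\}$, and takes its values on the cut from above.

\subsection{Jost eigenfunctions}

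A \emph{reference} for $p$ is a function $q$ such that
\begin{equation}
q'\in L^1(\R),\qquad \ell:=p-q\in L^1(\R_-),\qquad \nu_0:=\inf|q|>\mu_+.
\end{equation}
One is obtained by taking $q=q_0$ far to the left and continuing it by a constant. If $p-p_-\in L^1(\R_-)$, one may take $q\equiv p_-$. Fix a reference and two numbers with $\mu_+<b<b_1<\nu_0$, and put
\begin{equation}
\nu=|q|,\quad \lambda(x,z)=\sqrt{z^2-\nu(x)^2},\quad \Lambda(x,z)=\int_0^x\lambda\,d\xi,\quad
\lambda_-=\sqrt{z^2-\mu^2},\quad a(z)=\frac{ip_-}{z+\lambda_-}.
\end{equation}
When $p$ is replaced by $q$, the matrix $U$ equals $X(i\lambda\sigma_3)X^{-1}$, where
\begin{equation}
X=\begin{pmatrix}1&iq/(z+\lambda)\\ c&1\end{pmatrix},\qquad c=\frac{-iq^*}{z+\lambda},\qquad \det X=\frac{2\lambda}{z+\lambda}.
\end{equation}
For $z\in\C_+$, the identity $z-\lambda=\nu^2/(z+\lambda)$ gives $\im z/\im\lambda=(1-|c|^2)/(1+|c|^2)$. Hence
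\begin{equation}\label{cbound}
\im\lambda\ge\im z,\qquad 1-|c|\ge\frac{\im z}{2|\lambda|}.
\end{equation}

\begin{lemma}\label{jost}
For $z\in\overline{\C_+}\setminus\{\pm\mu\}$ there is a unique solution $\psi$ with
\begin{equation}\label{psi}
\e^{i\Lambda(x,z)}\psi(x,z)\to(a(z),1)^T,\qquad x\to-\infty.
\end{equation}
It is continuous in $z$ and extends analytically to $\C\setminus\{s\in\R:|s|\ge\nu_0\}$. For $z\in\overline{\C_+}\setminus[-\mu_+,\mu_+]$ there is a non-trivial solution $\varphi$, continuous in $z$ and analytic in $\C_+$, which decays at $+\infty$ when $z\in\C_+$ and satisfies $|\varphi_2|<|\varphi_1|$ when $z$ is real. Locally uniformly in $x$,
\begin{equation}\label{largez}
\e^{izx}\psi\to(0,1)^T,\qquad \e^{-izx}\varphi\to(1,0)^T,\qquad z\to\infty\ \text{in }\overline{\C_+}.
\end{equation}
If $p'\in L^1(\R)$, the errors in \eqref{largez} are $O(1/z)$.
\end{lemma}

\begin{proof}
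Let $z$ range over a compact subset of one of the stated domains for $\psi$. Choose $x_0$ so that $\lambda$ is bounded away from zero for $x\le x_0$. The substitution $\psi=\e^{-i\Lambda}Xv$ leads to
\begin{equation}\label{volterra}
v(x)=\begin{pmatrix}0\\1\end{pmatrix}+\int_{-\infty}^x\begin{pmatrix}\e^{2i(\Lambda(x)-\Lambda(\xi))}&0\\0&1\end{pmatrix}B(\xi)v(\xi)\,d\xi,\qquad B=X^{-1}(\Delta P\,X-X_x),
\end{equation}
where $\Delta P$ is $P$ with $p$ replaced by $\ell$. The exponential has modulus at most one, and $|B|\le C(|\ell|+|q'|)$. The Neumann series therefore converges uniformly. This gives $\psi$ for $x\le x_0$ with the stated dependence on $z$, and the differential equation continues it to all $x$. Since $|\e^{-i\Lambda}|\le1$ for $x\le0$, two solutions satisfying \eqref{psi} have zero Wronskian, and so they coincide.

For large $z$ the point $x_0$ is arbitrary, and $B=\Delta P+O(1/z)(|\ell|+|q'|)$. Thus $v$ and the total variation of $v_2$ on $(-\infty,x_0]$ are bounded uniformly in $z$, and
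\[
v_1(x)=\int_{-\infty}^x\e^{2i(\Lambda(x)-\Lambda(\xi))}\ell v_2\,d\xi+O(1/z),\qquad v_2(x)=1+\int_{-\infty}^x\ell^*v_1\,d\xi+O(1/z).
\]
If $\ell'\in L^1$, integration by parts gives $v_1=O(1/z)$. In general, approximating $\ell$ in $L^1$ gives $v_1=o(1)$. Since $\Lambda-zx=O(1/z)$, this proves \eqref{largez} for $\psi$.

To obtain $\varphi$, repeat the construction from $+\infty$ with $q_0$ in place of $q$, using the first column of $X$ and the factor $\e^{i\Lambda}$. Every solution satisfies
\begin{equation}\label{flux}
(|\Psi_2|^2-|\Psi_1|^2)_x=2\im z\,|\Psi|^2.
\end{equation}
For real $|z|>\mu_+$ the quantity $|\varphi_1|^2-|\varphi_2|^2$ is thus constant, and the asymptotics at $+\infty$ show that it is positive.
\end{proof}

By \eqref{flux}, the ratios $f_-=\psi_1/\psi_2$ and $f_+=\varphi_2/\varphi_1$ have modulus less than one in $\C_+$. By continuity, $|f_-|\le1$ and $\psi_2\ne0$ on $\R\setminus\{\pm\mu\}$. Set
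\begin{equation}\label{Y}
Y=(y,\psi),\qquad y=\frac{\varphi}{\det(\varphi,\psi)}=\frac{1}{\psi_2(1-f_+f_-)}\begin{pmatrix}1\\f_+\end{pmatrix}.
\end{equation}
Then $\det Y=1$, and $Y$ is analytic in $\C_+$ and continuous up to
\[
\Gamma=\{s\in\R:|s|\ge b\}\setminus\{\pm\mu\}.
\]

\subsection{Symmetries and the reflection coefficient}

For a scalar $h$, a vector $\Psi$ and a matrix $A$, write
\[
h^\sharp(z)=h(z^*)^*,\qquad \Psi^\sharp(z)=\sigma_1\Psi(z^*)^*,\qquad A^\sharp(z)=\sigma_1A(z^*)^*\sigma_1.
\]
We have $U^\sharp=U$ and $V^\sharp=V$, so $\sharp$ maps solutions to solutions. Off the cuts, $\lambda^\sharp=-\lambda$. Comparing asymptotics gives
\begin{equation}\label{sym}
a^\sharp=1/a,\qquad \psi^\sharp=\psi/a,\qquad z\in\C\setminus\{s\in\R:|s|\ge\nu_0\}.
\end{equation}

On $\Gamma$ both $Y$ and $\sigma_1Y^*\sigma_1$ are fundamental solutions. Direct multiplication yields
\begin{equation}\label{J0}
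Y=\sigma_1Y^*\sigma_1\begin{pmatrix}w&-r^*\\r&d\end{pmatrix},\qquad wd+|r|^2=1,\qquad d\,y=\sigma_1\psi^*+r\psi,
\end{equation}
with the $x$-independent coefficients
\begin{equation}\label{rwd}
r=\psi_2^*y_2-\psi_1^*y_1,\qquad d=|\psi_2|^2-|\psi_1|^2,\qquad w=|y_1|^2-|y_2|^2=\frac{1-|f_+|^2}{|\psi_2|^2|1-f_+f_-|^2}>0.
\end{equation}
Letting $x\to-\infty$, we find
\begin{subequations}\label{derived}
\begin{align}
&d=(1-|a|^2)\exp\Bigl(-2\int_{-\infty}^0\im\lambda\,d\xi\Bigr),\qquad w=\frac{1-|r|^2}{d},&&|s|>\mu,\\
&d=0,\qquad r=-a^*\exp\Bigl(-2i\int_{-\infty}^0\re\lambda\,d\xi\Bigr),&&b\le|s|<\mu.
\end{align}
\end{subequations}
Both integrands vanish for large negative $\xi$. The \emph{reflection coefficient} is the restriction of $r$ to $|s|>\mu$. If $p-p_\pm\in L^1(\R_\pm)$ and $q\equiv p_-$, it equals $-s_{21}/s_{22}$ in terms of the scattering matrix of \cite{YHZ}.

\subsection{Behavior at the branch points}

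Without a first moment, \eqref{volterra} gives no information at $z=\pm\mu$. We use instead a two-sided bound for
\begin{equation}
L(z)=\log|\psi_2(0,z)|.
\end{equation}
This function is harmonic in $\C_+$, continuous on $\overline{\C_+}\setminus\{\pm\mu\}$, and tends to zero at infinity.

\begin{lemma}\label{growth}
$(\im z)L(z)\to0$ as $z\to\pm\mu$ in $\C_+$.
\end{lemma}

\begin{proof}
Let $z\in\C_+$ with $|z|\le2\mu$, and put $N=\psi_2-c\psi_1=\psi_2(1-cf_-)\ne0$. The row $(-c,1)$ is proportional to the second row of $X^{-1}$, so
\[
N_x=-i\lambda N+(\ell^*-c_x)\psi_1-c\ell\psi_2.
\]
By \eqref{psi}, $N\e^{i\Lambda}\to2\lambda_-/(z+\lambda_-)$ as $x\to-\infty$. Therefore
\begin{equation}\label{explog}
\psi_2(x,z)=\frac{2\lambda_-}{z+\lambda_-}\,\frac{\e^{-i\Lambda(x,z)}}{1-(cf_-)(x,z)}\exp\int_{-\infty}^{x}\frac{(\ell^*-c_\xi)f_--c\ell}{1-cf_-}\,d\xi .
\end{equation}
Since $|z+\lambda|\ge\nu$ and $\lambda_x=-\nu\nu'/\lambda$, we have $|c_x|\le|q'|(1/\nu_0+1/|\lambda|)$. By \eqref{cbound}, the integrand in \eqref{explog} is at most $C(|\ell|+|q'|)/\im z$, with $C$ independent of $\xi$ and $z$. Also by \eqref{cbound}, for fixed $x$ the logarithm of the modulus of the prefactor is $O(1+|\log\im z|)$.

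The transfer matrix from $x$ to $0$ is entire with determinant one, and $|\psi_2|\le|\psi|\le\sqrt2|\psi_2|$. Hence $L(z)-\log|\psi_2(x,z)|$ is bounded for fixed $x$. It follows that
\[
\limsup_{z\to\pm\mu}\,(\im z)|L(z)|\le C\int_{-\infty}^x(|\ell|+|q'|)\,d\xi
\]
for every $x$. Now let $x\to-\infty$.
\end{proof}

\subsection{Discrete spectrum and the spectral measure}

Evaluate $f_\pm$ at $x=0$. The function $F=(1+f_+f_-)/(1-f_+f_-)$ has positive real part in $\C_+$. By the Herglotz theorem, $\re F(s+i\epsilon)\,ds$ converges weakly to a positive measure $dm$ as $\epsilon\downarrow0$. We define the \emph{spectral measure} and its Cauchy transform by
\begin{equation}\label{rho}
d\rho(s)=\frac{dm(s)}{|\psi_2(0,s)|^2}\quad\text{on }(-\mu,\mu),\qquad k(z)=\frac{1}{2\pi i\,a(z)}\int_{[-b_1,b_1]}\frac{d\rho(s)}{s-z}.
\end{equation}
For $b\le|s|<\mu$, the function $F$ is continuous and $|f_-|=1$. Thus
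\begin{equation}\label{rhow}
d\rho=w\,ds,\qquad b\le|s|<\mu.
\end{equation}
The \emph{scattering data} are the reflection coefficient and $\rho$. By \eqref{derived}, \eqref{rho} and \eqref{rhow}, together with $p_-$ and $\nu$ they determine $k$, and also $r,w,d$ on all of $\Gamma$.

\begin{lemma}\label{gap}
The solution $\Theta=y-k\psi$ continues analytically from $\C_+$ to the disc $|z|<b_1$, and $\Theta^\sharp=-a\Theta$. Conversely, suppose that $y=\hat\Theta+\hat h\psi$ just above an open interval contained in $(-\nu_0,\nu_0)$, where $\hat\Theta$ is analytic near the interval and $\hat\Theta^\sharp=-a\hat\Theta$. Then $d\rho$ is the weak limit of $2\re(a\hat h)(s+i\epsilon)\,ds$ on that interval.
\end{lemma}

\begin{proof}
It suffices to work at $x=0$. By \eqref{sym}, the function $G=a/(\psi_1\psi_2)$ is analytic near $(-\nu_0,\nu_0)$ and equals $|\psi_2|^{-2}$ there. From \eqref{Y} and \eqref{sym},
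\[
y=\Theta_0+h\psi,\qquad \Theta_0=\Bigl(\frac1{2\psi_2},-\frac1{2\psi_1}\Bigr)^T,\qquad 2ah=FG,\qquad \Theta_0^\sharp=-a\Theta_0.
\]
The Herglotz representation gives $F=\frac1{\pi i}\int_{[-b_1,b_1]}\frac{dm(s)}{s-z}+F_1$, where $F_1$ is analytic across $(-b_1,b_1)$ and purely imaginary on it. Hence
\[
2a(h-k)=F_1G+\frac1{\pi i}\int_{[-b_1,b_1]}\frac{G(z)-G(s)}{s-z}\,dm(s)
\]
has the same two properties. For a scalar $\kappa$ analytic near the interval, \eqref{sym} shows that $(\kappa\psi)^\sharp=-a\kappa\psi$ if and only if $a\kappa$ is purely imaginary on it. So $\Theta=\Theta_0+(h-k)\psi$ is analytic across $(-b_1,b_1)$ and has the stated symmetry, which continues it to the lower half-disc.

For the converse, take $b_1$ arbitrarily close to $\nu_0$ and apply the same remark to $\hat\Theta-\Theta=(k-\hat h)\psi$. It shows that $2\re(a\hat h)$ and $2\re(ak)$ have the same weak limit. The latter is the Poisson integral of $\rho|_{[-b_1,b_1]}$.
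\end{proof}

The measure $\rho$ takes the place of the eigenvalues and norming constants. In $(-\mu_+,\mu_+)$ its atoms lie at the poles of $y$, where $\psi$ and $\varphi$ are proportional, and nothing above restricts their number. It may also have atoms at the branch points $\pm\mu_+$; Section \ref{sec:sharp} shows that these cannot be omitted.

\section{Time evolution}

In this section the initial value $p_0$ satisfies
\begin{equation}\label{data}
\partial_x^jp_0\in L^1(\R)\quad(1\le j\le6),\qquad |p_0(-\infty)|>|p_0(+\infty)|.
\end{equation}
Let $q_0$ be the convolution of $p_0$ with a smooth compactly supported function of integral one. All derivatives of $q_0$ are integrable, and $p_0-q_0\in W^{6,1}(\R)\subset H^5(\R)$. Put
\[
\omega=|q_0|^2,\qquad Q(x,t)=q_0(x)\e^{-2i\alpha\omega(x)t}.
\]
Global flows for smooth bounded data are constructed in \cite{KWXZ}. We also need the solution to remain in $\PP$, so we give a direct argument.

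\begin{proposition}\label{global}
Equation \eqref{hirota} has a unique solution with $p(\cdot,0)=p_0$ and $u=p-Q\in C(\R;H^5)$. Moreover $u(\cdot,t)\in L^1(\R)$, and hence $p(\cdot,t)\in\PP$, for every $t$.
\end{proposition}

\begin{proof}
\emph{Local existence.} Since $|p|^2-|Q|^2=p^*u+Qu^*$, the equation for $u$ is
\begin{equation}\label{ueq}
u_t=i\alpha u_{xx}-\beta u_{xxx}+6\beta|p|^2u_x-2i\alpha|p|^2u+(6\beta Q_x-2i\alpha Q)(p^*u+Qu^*)+R.
\end{equation}
Here $R=i\alpha Q_{xx}-\beta Q_{xxx}+6\beta\omega Q_x$ and all its $x$-derivatives lie in $L^1\cap L^\infty$, locally uniformly in $t$. The dispersive part is skew-adjoint with constant coefficients, and the coefficient of $u_x$ is real. The classical energy method \cite{Kato,BS} gives a unique local solution in $C(H^5)\cap C^1(H^2)$. On bounded time intervals it satisfies
\[
\Bigl|\frac{d}{dt}\|u\|_{H^5}^2\Bigr|\le C(\|p\|_{W^{1,\infty}})\,(1+\|u\|_{H^5}^2).
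\]

\emph{Global existence.} It remains to bound $\|p\|_{W^{1,\infty}}$. We use the conserved densities of the NLS hierarchy \cite{FT}
\[
e_1=|p|^2,\qquad e_3=|p_x|^2+|p|^4,\qquad e_5=|p_{xx}|^2+6|p|^2|p_x|^2+\bigl((|p|^2)_x\bigr)^2+2|p|^6.
\]
They satisfy $\partial_te_n+\partial_xj_n=0$, where each $j_n$ is a phase-invariant polynomial in $p,p^*$ and their derivatives of order at most four. In particular, each $j_n$ has time-independent limits at $\pm\infty$, and
\[
j_1=2\alpha\im(p^*p_x)+\beta\bigl((|p|^2)_{xx}-3|p_x|^2-3|p|^4\bigr).
\]
Consider the finite quantities
\begin{align*}
E_1&=\int(e_3-2\omega e_1+\omega^2)\,dx=\int\bigl(|p_x|^2+(|p|^2-\omega)^2\bigr)dx,\\
E_2&=\int(e_5-6\omega^2e_1+4\omega^3)\,dx\ \ge\int\bigl(|p_{xx}|^2+2(|p|^2-\omega)^2(|p|^2+2\omega)\bigr)dx.
\end{align*}
The conservation laws give, with constants $C_1$ and $C_2$,
\[
\frac{dE_1}{dt}=C_1-2\int\omega'j_1\,dx,\qquad \frac{dE_2}{dt}=C_2-6\int(\omega^2)'j_1\,dx.
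\]
Integrate the term $(|p|^2)_{xx}$ by parts, and use $|p|^4\le2(|p|^2-\omega)^2+2\omega^2$. The derivatives of $\omega$ lie in $L^1\cap L^\infty$, so both right-hand sides are $O(1+E_1)$. Thus $E_1$ and $E_2$ are bounded on bounded time intervals. The Sobolev inequality on unit intervals then bounds $\|p\|_{W^{1,\infty}}$.

\emph{Integrability.} Regard \eqref{ueq} as a real-linear equation for $u$ with known coefficients. Let $\mathcal S(t,t')$ be the propagator of its homogeneous part. On bounded time intervals, the energy estimate shows that $\mathcal S$ is bounded on $L^2$ and on $H^2$.

Let $f\in H^2$ be supported in $[j-1,j+1]$, $j\in\mathbb Z$, and put $W_n=n\arctan((x-j)/n)$. The first three derivatives of $W_n$ are bounded uniformly in $n\ge1$. So $W_n\mathcal Sf$ solves the linear equation with a source whose $L^2$ norm is at most $C\|f\|_{H^2}$. Applying the $L^2$ estimate and letting $n\to\infty$, we obtain
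\[
\|\mathcal Sf\|_{L^1}\le C\|(1+|x-j|)\mathcal Sf\|_{L^2}\le C\|f\|_{H^2}\le C\|f\|_{W^{3,1}},
\]
with $C$ independent of $j$. By a partition of unity, $\mathcal S$ is bounded from $W^{3,1}(\R)$ to $L^1(\R)$. Duhamel's formula gives $u(\cdot,t)\in L^1$.
\end{proof}

Let $q$ be any reference for $p_0$. Then $q\e^{-2i\alpha\nu^2t}$ differs from $Q$ by an element of $L^1(\R_-)$, so it is a reference for $p(\cdot,t)$. Thus $\nu$ and $\Lambda$ do not depend on $t$, while $a(z,t)=a(z)\e^{-2i\alpha\mu^2t}$.

Let $\Phi(x,t,z)$ solve both equations in \eqref{lax} with $\Phi(0,0,z)=I$. It is entire in $z$, with $\det\Phi=1$ and $\Phi^\sharp=\Phi$. As $x\to-\infty$, locally uniformly in $t$,
\[
V\to V_-=(4\beta z^2-2\alpha z+2\beta\mu^2)U_--i\alpha\mu^2\sigma_3,
\]
where $U_-$ is the limit of $U$. The equation $\Psi_t=V_-\Psi$ has the solution $(a(z,t),1)^T\e^{-igt}$, where
\begin{equation}\label{g}
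g(z)=(4\beta z^2-2\alpha z+2\beta\mu^2)\lambda_--\alpha\mu^2=4\beta z^3-2\alpha z^2+O(1/z)
\end{equation}
as $z\to\infty$ in $\overline{\C_+}$. By continuous dependence for the equation in $t$, the vector $\e^{i\Lambda}\Phi(x,t,z)\psi(0,0,z)$ tends to this solution as $x\to-\infty$. Uniqueness in Lemma \ref{jost} gives $\psi(x,t,z)=\e^{igt}\Phi(x,t,z)\psi(0,0,z)$.

For $z\in\C_+$, the solution $\Phi(x,t,z)y(0,0,z)$ decays at $+\infty$, because it does so at $t=0$ and $V$ is bounded. It is therefore a multiple of $\varphi(x,t,z)$. Comparing determinants, we conclude that
\begin{equation}\label{Yt}
Y(x,t,z)=\Phi(x,t,z)Y(0,0,z)\e^{-ig(z)t\sigma_3}.
\end{equation}
Consequently the data evolve by
\begin{equation}\label{evol}
r(s,t)=r(s,0)\e^{-2ig(s)t}\quad(|s|>\mu),\qquad d\rho(s,t)=\e^{2t\im g(s)}d\rho(s,0)\quad(|s|<\mu).
\end{equation}
For $|s|\ge b$ this follows from \eqref{rwd} and \eqref{rhow}. For $|s|<b_1$, apply Lemma \ref{gap} at time $t$ with $\hat\Theta=\e^{-igt}\Phi\Theta(0,0,z)$ and $\hat h=k\e^{-2igt}$, using $g+g^\sharp=-2\alpha\mu^2$.

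\section{Inverse problem}

We now build from the scattering data an RHP whose solution is bounded, so that no conditions at eigenvalues or branch points are needed.

\subsection{The scalar factor at the branch points}

Let $p\in\PP$ and $\mathcal I=\{s\in\R:b\le|s|\le2\mu\}$. We need an analytic function of modulus $\sqrt w$ on $\mathcal I$. Since we have not shown that $\log w$ is integrable near $\pm\mu$, we regularize its Poisson integral. For $0<\eta<\mu-b$, let $\Omega_\eta$ be $\C_+$ with the closed discs $|z\mp\mu|\le\eta$ removed. Let $m_\eta(z,\cdot)$ be the harmonic measure of $\Omega_\eta$, and define
\begin{equation}\label{H}
H(z)=\lim_{\eta\downarrow0}\frac12\int_{\mathcal I\cap\partial\Omega_\eta}\log w(s)\,m_\eta(z,ds),\qquad z\in\C_+.
\end{equation}

\begin{lemma}\label{Dlemma}
The limit \eqref{H} exists, and there is a unique analytic function $D$ in $\C_+$ with $|D|=\e^H$ and $D=1+O(1/z)$ at infinity. It satisfies $|D|^2=w$ a.e.\ on $\mathcal I$, $|D|=1$ for real $|s|>2\mu$, and
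\begin{equation}\label{Dpsi}
C^{-1}\le|D(z)\psi_2(0,z)|\le C,\qquad z\in\C_+.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in\C_+$. The function $L$ is bounded and continuous on $\overline{\Omega_\eta}$, so $L(z)=\int L\,dm_\eta$. Consider the arc $\zeta=\mu+\eta\e^{i\vartheta}$, $0<\vartheta<\pi$. The function $\zeta\mapsto\zeta-\mu+\eta^2/(\zeta-\mu)$ maps $\{\zeta\in\C_+:|\zeta-\mu|>\eta\}$ conformally onto $\C_+$, and equals $2\eta\cos\vartheta$ on the arc. By monotonicity of harmonic measure in the domain,
\[
dm_\eta\le C_z\,\eta\sin\vartheta\,d\vartheta=C_z\im\zeta\,d\vartheta
\]
on the arc for small $\eta$. The same holds at $-\mu$. By Lemma \ref{growth}, the two arcs contribute $o(1)$ to $\int L\,dm_\eta$.

On the real line put $L_0=L+\frac12\mathbf 1_{\mathcal I}\log w$. Off $\mathcal I$ this equals $L$ and is bounded. On $\mathcal I$, by \eqref{rwd},
\[
L_0=\frac12\log\frac{1-|f_+|^2}{|1-f_+f_-|^2}.
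\]
Because $\mu_+<b<\mu$, the function $f_+$ is continuous on the compact set $\mathcal I$, including the points $\pm\mu$, and $\max_{\mathcal I}|f_+|<1$. This is where the asymmetry enters. Hence $L_0$ is bounded on $\R$.

The restriction of $m_\eta$ to $\R$ is dominated by the Poisson measure of $\C_+$ and has mass $1-O(\eta)$. It therefore converges to the Poisson measure in total variation. It follows that the limit \eqref{H} exists and
\[
H(z)+L(z)=\frac1\pi\int_\R\frac{\im z}{|s-z|^2}L_0(s)\,ds.
\]
So $H$ is harmonic and $H+L$ is bounded. The boundary values of $H$ are $\frac12\mathbf 1_{\mathcal I}\log w$, and they are attained continuously except possibly at $\pm b,\pm\mu,\pm2\mu$. Near infinity, $H$ is bounded and vanishes on the real line. By reflection it is harmonic at infinity, with value zero. Take the harmonic conjugate $\tilde H$ that vanishes there, and set $D=\e^{H+i\tilde H}$.
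\end{proof}

If $\log w\in L^1(\mathcal I)$, dominated convergence gives the familiar expression
\[
D(z)=\exp\Bigl(\frac1{2\pi i}\int_{\mathcal I}\frac{\log w(s)}{s-z}\,ds\Bigr).
\]

\subsection{Matrix Riemann--Hilbert problem}

Let $\Sigma$ consist of the real rays $|s|\ge b$, oriented from left to right, and the circle $|z|=b$, oriented clockwise. With all solutions evaluated at $x=0$, define
\begin{equation}\label{Z}
Z(z)=\begin{cases}
YD^{-\sigma_3},&|z|>b,\ \im z>0,\\
(YD^{-\sigma_3})^\sharp,&|z|>b,\ \im z<0,\\
(\Theta,\psi),&|z|<b.
\end{cases}
\end{equation}
This matrix is analytic off $\Sigma$, and $\det Z=1$. It is bounded in the disc by Lemma \ref{gap}. In the upper exterior region its columns are
\[
\frac{(1,f_+)^T}{D\psi_2(1-f_+f_-)}\qquad\text{and}\qquad D\psi_2\,(f_-,1)^T.
\]
On the closure of that region $f_+$ is continuous, $|f_+|<1$, and $f_+\to0$ at infinity. Together with \eqref{Dpsi}, this shows that $Z$ is bounded on all of $\C\setminus\Sigma$.

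We compute the jumps from three relations. On the rays we use \eqref{J0}, and on the upper semicircle $y=\Theta+k\psi$. On the lower semicircle we use $(\Theta,\psi)^\sharp=(\psi/a,-a\Theta)$. The result is $Z_+=Z_-J$, where
\begin{equation}\label{J}
J=\begin{cases}
\begin{pmatrix}w/|D|^2&-r^*D/D^*\\ rD^*/D&d|D|^2\end{pmatrix},&z\in\R,\ |z|>b,\\[4mm]
\begin{pmatrix}1/D&0\\k/D&D\end{pmatrix},&|z|=b,\ \im z>0,\\[4mm]
\begin{pmatrix}0&-a\\1/a&0\end{pmatrix}\begin{pmatrix}D^\sharp&k^\sharp/D^\sharp\\0&1/D^\sharp\end{pmatrix},&|z|=b,\ \im z<0.
\end{cases}
\end{equation}
The matrix $J$ is bounded because $Z^{\pm1}$ are. For fixed $b$ and $b_1$, it depends only on $p_-$, $\nu$ and the scattering data.

\medskip
\noindent\textbf{RHP.} Let $\theta=zx+(4\beta z^3-2\alpha z^2)t$. Find a bounded analytic $2\times2$ matrix $M(x,t,\cdot)$ on $\C\setminus\Sigma$ whose non-tangential limits satisfy
\begin{equation}\label{RHP}
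M_+=M_-J_{x,t}\quad\text{a.e.\ on }\Sigma,\qquad J_{x,t}=\e^{i\theta\sigma_3}J\e^{-i\theta\sigma_3},
\end{equation}
and such that $M(x,t,i\kappa)\to I$ as $\kappa\to+\infty$.

\subsection{Solution of the RHP}

\begin{theorem}\label{main1}
Let $p\in\PP$, with any reference. For every $x\in\R$, the RHP at $t=0$ has exactly one solution, and at every Lebesgue point of $p$,
\begin{equation}\label{rec}
p(x)=\lim_{\kappa\to+\infty}2\kappa\,M_{12}(x,0,i\kappa).
\end{equation}
Consequently, two potentials in $\PP$ with the same $p_-$, $\nu$ and scattering data coincide a.e. In particular, among potentials in $\PP$ with $p-p_-\in L^1(\R_-)$, the limit $p_-$ and the data $(r,\rho)$ for $q\equiv p_-$ determine $p$.
\end{theorem}

\begin{proof}
Let $\Phi(x,z)$ be the fundamental solution equal to $I$ at $x=0$, and put $M=\Phi Z\e^{-izx\sigma_3}$. Since $\Phi$ is entire, $M$ has the required jump and is bounded on bounded sets. In the upper exterior region,
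\[
M=Y(x,z)\e^{-izx\sigma_3}D^{-\sigma_3},
\]
which tends to $I$ at infinity by \eqref{largez}. The lower exterior region follows from $M^\sharp=M$. So $M$ solves the RHP, and $\det M=1$.

If $\tilde M$ is another solution, then $\tilde MM^{-1}$ is bounded and has equal non-tangential limits from both sides a.e.\ on $\Sigma$. By Morera's theorem it is analytic off $\pm b$, and these two points are removable. Liouville's theorem gives $\tilde M=M$.

For \eqref{rec}, put $n(x)=\e^{-\kappa x}\psi(x,i\kappa)$, so that $M_{12}=Dn_1$. The first row of the scattering problem gives
\[
n_1(x)=\e^{-2\kappa}n_1(x-1)+\int_{x-1}^x\e^{-2\kappa(x-\xi)}p(\xi)n_2(\xi)\,d\xi.
\]
Since $n\to(0,1)^T$ locally uniformly and $D\to1$, formula \eqref{rec} holds at Lebesgue points.

Finally, two potentials with the same $\nu$ admit a common choice of $b$ and $b_1$. If their limits $p_-$ and their data agree, they lead to the same RHP.
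\end{proof}

Let $\mathcal Cf(z)=\frac1{2\pi i}\int_\Sigma\frac{f(\zeta)}{\zeta-z}d\zeta$, and let $\mathcal C_\pm$ denote its boundary values, which are bounded operators on $L^2(\Sigma)$.

\begin{theorem}\label{main2}
Let $p_0$ satisfy \eqref{data}, and let $J$ be built from its scattering data. For every $(x,t)\in\R^2$, the linear equation
\begin{equation}\label{SIE}
\mathcal C_+f-(\mathcal C_-f)J_{x,t}=J_{x,t}-I
\end{equation}
has exactly one solution $f\in L^2(\Sigma)$, and $M=I+\mathcal Cf$ is the unique solution of the RHP. The global solution of \eqref{hirota} with initial value $p_0$ is
\begin{equation}\label{final}
p(x,t)=\lim_{\kappa\to+\infty}2\kappa\,M_{12}(x,t,i\kappa)=\lim_{\kappa\to+\infty}\frac{\kappa}{\pi i}\int_\Sigma\frac{f_{12}(x,t,\zeta)}{\zeta-i\kappa}\,d\zeta.
\end{equation}
\end{theorem}

\begin{proof}
Take the solution $p$ of Proposition \ref{global}, and put $M=\Phi(x,t,z)Z(z)\e^{-i\theta\sigma_3}$. As before, $M$ has the required jump and is bounded on bounded sets. By \eqref{Yt}, in the upper exterior region
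\[
M=Y(x,t,z)\e^{-izx\sigma_3}\,\e^{i(g-4\beta z^3+2\alpha z^2)t\sigma_3}D^{-\sigma_3}.
\]
The last two factors are diagonal and equal $I+O(1/z)$, by \eqref{g} and Lemma \ref{Dlemma}. Since $p(\cdot,t)\in\PP$, Lemma \ref{jost} applies at time $t$. The rest of the previous proof now shows that $M$ is the unique solution of the RHP. It also gives the first equality in \eqref{final} for every $x$, because $p$ is continuous.

Since $p_0'\in L^1$, Lemma \ref{jost} gives $Z=I+O(1/z)$, and so $J_{x,t}-I\in L^2(\Sigma)$. The Cauchy integrals of $L^2(\Sigma)$ functions are exactly the functions of Smirnov class $E^2$ in each of the three components of $\C\setminus\Sigma$. This class is stable under multiplication by the bounded matrices $M^{\pm1}$. As $J_{x,t}=M_-^{-1}M_+$, equation \eqref{SIE} says that $(\mathcal Cf)M^{-1}$ has the additive jump $(J_{x,t}-I)M_+^{-1}$. It is therefore equivalent to
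\[
\mathcal Cf=\mathcal C\bigl[(J_{x,t}-I)M_+^{-1}\bigr]M,
\]
which determines exactly one $f\in L^2(\Sigma)$. For this $f$, the matrix $(I+\mathcal Cf)M^{-1}$ has no jump, and it is the sum of a bounded function and an $E^2$ function. It is entire, and it is bounded by the mean value property on unit discs. It tends to $I$ along $i\R_+$, so it equals $I$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:sharp}

We use double commutation \cite{Teschl} in the following form. Let $\chi=\sigma_1\chi^*$ be a solution at a real point $z=s$, and let $\tau$ be real and nowhere zero, with $\tau'=|\chi|^2$. Put
\begin{equation}\label{darboux}
K=\frac{\chi\chi^\dagger\sigma_3}{\tau},\qquad T=I+\frac{iK}{z-s},\qquad \tilde p=p-\frac{2\chi_1^2}{\tau}.
\end{equation}
Then $\tilde P=P+[\sigma_3,K]$, and
\[
K^2=0,\qquad K\sigma_3K=\frac{\tau'}{\tau}K,\qquad K_x=[U(s),K]-\frac{\tau'}{\tau}K.
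\]
These identities give $T_x+TU=\tilde UT$ and $\det T=1$, and we also have $T^\sharp=T$. Thus $T$ maps solutions for $p$ to solutions for $\tilde p$. Moreover, $\chi/\tau$ is a solution for $\tilde p$ at $z=s$. If $\chi\in L^2(\R_-)$ and $\gamma>0$, we may take
\begin{equation}\label{tau}
\tau(x)=\frac1\gamma+\int_{-\infty}^x|\chi|^2d\xi.
\end{equation}

\begin{theorem}\label{sharp}
{\rm(a)} Let $|p_-|>|p_+|>0$. There are a smooth potential $p$, equal to $p_\pm$ for large $\pm x$, and pairwise distinct potentials $p^\gamma\ne p$, $\gamma\in(0,\infty)^2$, with the following properties. Each $p^\gamma$ satisfies \eqref{data} and $p^\gamma-p_\pm=O(x^{-2})$ as $x\to\pm\infty$. It has the same scattering matrix, eigenvalues in $(-\mu_+,\mu_+)$ and norming constants as $p$, in the sense of \cite{YHZ}. Its spectral measure is
\[
\rho^\gamma=\rho+2\pi\gamma_1\delta_{\mu_+}+2\pi\gamma_2\delta_{-\mu_+}.
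\]

{\rm(b)} Let $|p_-|\ge|p_+|$ and $p_-\ne0$. There are pairwise distinct bounded potentials $p^\gamma$, $\gamma\ge0$, with $p^\gamma-p_\pm=O(|x|^{-1})$, whose data $(r,\rho)$ are defined with $\nu\equiv\mu$ and do not depend on $\gamma$. If $|p_+|=|p_-|$, all of them have bounded variation.
\end{theorem}

\begin{proof}
(a) Take $p(x)=p_l(x+x_*)+p_r(x)$, where $x_*>0$ and the smooth functions $p_l,p_r$ are supported in $\R_-,\R_+$ and equal $p_-,p_+$ far out. Use $q\equiv p_-$. For $s=\pm\mu_+$, let $\chi=a(s)^{-1/2}\psi(\cdot,s)$. By \eqref{sym}, $\chi=\sigma_1\chi^*$, and $\chi$ decays exponentially at $-\infty$.

The limit $U_+(s)$ of $U$ at $+\infty$ is nilpotent, so $\chi$ is affine for large $x$. It is constant there for only one value of $f_-(0,s)$. Since $f_-(0,s)$ is a unimodular constant times $\e^{2isx_*}$, we can choose $x_*$ so that $\chi$ is non-constant for both values of $s$. Then $\chi=xe+O(1)$, with $0\ne e=\sigma_1e^*\in\ker U_+(s)$. This gives $e_1^2=ip_+|e_1|^2/s$. With $\tau$ as in \eqref{tau},
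\begin{equation}\label{tail}
K=O(1/x),\qquad -\frac{2\chi_1^2}{\tau}=-\frac{3ip_+}{sx}+O(x^{-2}),\qquad x\to+\infty.
\end{equation}

Apply \eqref{darboux} first with $(s,\gamma)=(\mu_+,\gamma_1)$ and then with $(-\mu_+,\gamma_2)$. The first step multiplies the solution at $-\mu_+$ by $I+O(1/x)$. That solution therefore keeps the form $xe+O(1)$, and \eqref{tail} holds in both steps. The two terms of order $1/x$ cancel. The resulting potential $p^\gamma$ is smooth, is rational for large $x$, and converges exponentially with all derivatives at $-\infty$. So it satisfies \eqref{data} and has the stated tails.

In each step $T\to I$ as $x\to\pm\infty$ for $z\ne s$. Hence every Jost solution is multiplied by $T$, and all linear relations and Wronskians between Jost solutions are unchanged. These relations define the data of \cite{YHZ}.

It remains to compute the change in $\rho$ in one step. Since $(\chi^\dagger\sigma_3\psi)_x=i(z-s)\chi^\dagger\psi$,
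\[
\tilde\psi=T\psi=\psi-\frac\chi\tau\int_{-\infty}^x\chi^\dagger\psi\,d\xi,\qquad \tilde\psi(x,s)=\frac{\psi(x,s)}{\gamma\tau}.
\]
At $z=s$, \eqref{sym} gives $\psi^\dagger\sigma_3\Theta=\det(\Theta,\psi)/a=1/a$. So the residue of $T\Theta$ at $s$ is $i\gamma\tilde\psi/a$. The converse part of Lemma \ref{gap} therefore applies to $\tilde y=Ty$ with $\hat h=k+i\gamma/(a(z)(z-s))$, and it gives $\tilde\rho=\rho+2\pi\gamma\delta_s$ on $(-b_1,b_1)$. Elsewhere $\rho$ is unchanged, by \eqref{J0}, \eqref{rhow} and $T^\sharp=T$. In particular, the potentials are distinct.

(b) For the constant potential $p_-$ and $s=\mu$, let $\chi=\sigma_1\chi^*$ be a constant solution with $|\chi|=1$. Apply \eqref{darboux} on $x<0$ with $\tau=x-1$, and attach the constant $p_+$:
\[
p^0(x)=p_-\Bigl(1+\frac{i}{\mu(1-x)}\Bigr)\quad(x<0),\qquad p^0(x)=p_+\quad(x>0).
\]
The solution $\chi^0=\chi/(x-1)$ lies in $L^2(\R_-)$. Continue it to $x>0$, and let $p^\gamma$ be obtained from $p^0$ and $\chi^0$ by \eqref{darboux} and \eqref{tau}. As $x\to-\infty$, we have $p^\gamma-p^0\sim-i\gamma p_-/(\mu x^2)$, so the potentials are distinct. On $\R_-$ they all differ by integrable functions from $q=\mu p^0/|p^0|$, for which $\nu\equiv\mu$.

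If $\mu_+<\mu$, then $\chi^0$ is periodic and nowhere zero on $\R_+$. If $\mu_+=\mu$, it is affine there, so $p^\gamma$ is bounded and rational on each half-line and has bounded variation. In both cases $K$ and $p^\gamma-p_\pm$ are $O(|x|^{-1})$.

Thus $T\to I$ at both ends, the Jost solutions of $p^\gamma$ are $T\psi^0$ and $T\varphi^0$, and $Y^\gamma=TY^0$. The definitions \eqref{rwd} of $r$ on $|s|>\mu$ and \eqref{rho} of $\rho$ make sense for these solutions, and the proof of Lemma \ref{gap} applies for any $b_1<\mu$. Since $T=T^\sharp$ is analytic for $z\ne\mu$, relation \eqref{J0} shows that $r$ is unchanged. Lemma \ref{gap} with $\hat\Theta=T\Theta$ and $\hat h=k$ shows that $\rho$ is unchanged.
\end{proof}

The potentials in (a) satisfy $(1+|x|)^\delta(p^\gamma-p_\pm)\in L^1(\R_\pm)$ for every $\delta<1$. They generate different global solutions of \eqref{hirota}, which the data of \cite{YHZ} cannot distinguish and which are all given by \eqref{final}. Part (b) shows that $L^1$ in \eqref{class} cannot be replaced by any $L^n$ with $n>1$, and that Theorem \ref{main1} depends on the asymmetry of the boundary conditions.

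\end{document}
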